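# Locating the Berezinskii-Kosterlitz-Thouless point of the Bose-Hubbard chain through an algebraic singularity of a simple observable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the critical point of the one-dimensional Bose-Hubbard model is marked by a power-law divergence of a local, number-conserving quantity, even though all derivatives of the ground-state energy density stay finite there. The quantity is the slope of the nearest-neighbor correlation function across one nearly cut bond, taken with respect to the tunnelling on that bond. It is finite in the Mott insulator, infinite in the superfluid, and diverges as $(\xi_c-\xi)^{-1/4}$, where $\xi$ is the ratio of tunnelling to interaction energy. The response of on-site atom number fluctuations to the same bond diverges as $(\xi_c-\xi)^{-5/4}$. We derive these exponents, a universal amplitude ratio, and the scaling function describing finite size, temperature and bond strength. The derivation combines exact lattice identities with a boundary renormalization-group calculation that is asymptotically exact at the transition. It answers the question, left open by earlier work in two and three dimensions, of whether a singularity of such observables can locate a Berezinskii-Kosterlitz-Thouless point.

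---

Cold bosons in optical lattices realize the Bose-Hubbard model and its superfluid-Mott insulator transition [1,2]. We consider a chain with sites $j=-L+1,\dots,L$ holding $2L$ atoms, in which the tunnelling on the central bond can be adjusted:

$$
\hat H=-J\sum_{j\neq0}\big(\hat a_j^\dagger\hat a_{j+1}+\hat a_{j+1}^\dagger\hat a_j\big)-\lambda J\,\hat T+\frac U2\sum_j\hat n_j(\hat n_j-1),\qquad \hat T=\hat a_0^\dagger\hat a_1+\hat a_1^\dagger\hat a_0 .\tag{1}
$$

Here $\hat a_j$ annihilates a boson, $\hat n_j=\hat a_j^\dagger\hat a_j$, and $\hbar=1$. The chain is uniform for $\lambda=1$ and cut in two for $\lambda=0$.

The transition is driven by $\xi=J/U$ and is of the Berezinskii-Kosterlitz-Thouless (BKT) type [1,3]. The Mott gap closes as

$$
\Delta\sim\exp\big(-b/\sqrt t\,\big),\qquad t=\xi_c-\xi ,\tag{2}
$$

with a nonuniversal constant $b$. The critical point has been obtained from the decay of correlations [4], the gap [5], the entanglement entropy [6] and bipartite atom number fluctuations [7,8]. Reference [8] gives $\xi_c=0.3053(2)$. All these methods use long-distance or spectral information.

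Łącki, Damski and Zakrzewski [9] located the critical point of the two-dimensional model using only local observables: the nearest-neighbor correlation function and the on-site number variance, whose derivatives with respect to $\xi$ are singular. Their method was extended to three dimensions in [10]. They left open whether something similar is possible in one dimension.

The obstacle is that the singular part of the energy density is of order $\Delta^2$, and every derivative of (2) vanishes at $\xi_c$. Łącki and Damski [11] later found that the derivatives of the variance in the chain have extrema away from the critical point, even in the thermodynamic limit. Their BKT fit took $\xi_c$ as an input. We will show that the obstacle disappears if one differentiates with respect to $\lambda$ instead of $\xi$.

## Results

**Idea.** Let $C(\lambda)=\langle\hat T\rangle$ be the ground-state correlation function across the central bond, and define the link susceptibility

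$$
\chi_L(\xi)=\frac{\partial C}{\partial\lambda}\bigg|_{\lambda=0},\qquad \chi(\xi)=\lim_{L\to\infty}\chi_L(\xi).\tag{3}
$$

Our main result is that on the Mott side

$$
\boxed{\;\chi(\xi)=\mathcal A\,(\xi_c-\xi)^{-1/4}+\chi_0+O\big((\xi_c-\xi)^{1/4}\big)\;}\tag{4}
$$

while at the critical point and in the superfluid

$$
\chi_L(\xi_c)\simeq2A\sqrt{\ln L},\qquad\qquad \chi_L(\xi>\xi_c)\propto L^{1-2/K}.\tag{5}
$$

Here $K>2$ is the Luttinger parameter of the superfluid. The constants $\chi_0$, $A>0$ and $\mathcal A$ are nonuniversal, but the last two are related by

$$
\frac{\mathcal A}{A\sqrt b}=\frac{\Gamma(1/4)}{2\,\Gamma(3/4)}\approx1.479 .\tag{6}
$$

The mechanism is a coincidence of two thresholds. Kane and Fisher [12] showed that tunnelling between the ends of two Luttinger liquids has scaling dimension $1/K$ (see [13] for Bose-Hubbard simulations). The susceptibility is therefore of the form $\int d\tau\,\tau^{-2/K}$, which diverges for $K\ge2$. At integer filling, the Mott transition takes place at the same value, $K=2$ [14].

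Near the transition the integral is thus logarithmic and is cut off at $\tau\sim1/\Delta$. It yields a power of $\ln(1/\Delta)$, which by (2) is a power of $t$.

This argument does not determine the power. It does not even establish a divergence, because the marginal bulk interaction multiplies the integrand by a power of $\ln\tau$ that could make it integrable. We will compute this factor along the whole flow into the Mott phase. First we collect the exact relations that we need.

**Observables.** Let $E(N)$ be the ground-state energy of one half of the chain with $N$ atoms. As usual we take it to be strictly convex in $N$, so that at $\lambda=0$ each half holds $L$ atoms. In the ground state of the right half, define the imaginary-time functions

$$
G_+(\tau)=\langle\hat a_1(\tau)\hat a_1^\dagger(0)\rangle,\qquad G_-(\tau)=\langle\hat a_1^\dagger(\tau)\hat a_1(0)\rangle .
$$

Reflection symmetry gives $\langle\hat T(\tau)\hat T(0)\rangle=2G_+G_-$, a product that does not depend on the chemical potential. Let $\mathcal E(\lambda)$ be the ground-state energy of (1). The Feynman-Hellmann theorem gives $C=-J^{-1}\partial_\lambda\mathcal E$, and second-order perturbation theory then yields

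$$
\mathcal E(\lambda)=\mathcal E(0)-\tfrac12J\chi_L\lambda^2+O(\lambda^4),\qquad \chi_L=4J\int_0^\infty G_+(\tau)G_-(\tau)\,d\tau .\tag{7}
$$

The spectral representation of $G_\pm$ implies

$$
0<\chi_L\le\frac{4J\,\langle\hat n_1\rangle(\langle\hat n_1\rangle+1)}{\Delta_L},\qquad\Delta_L=E(L+1)+E(L-1)-2E(L).\tag{8}
$$

Hence $\chi$ cannot diverge while the charge gap of the open chain stays open and the end occupation is bounded. For $\xi\to0$ one has $G_+G_-=2e^{-U\tau}$ and $\chi\simeq8\xi$.

On-site fluctuations carry the same information. Consider

$$
W(\lambda)=\sum_j\big\langle(\hat n_j-1)^2\big\rangle .
$$

At unit filling $W=\sum_j\langle\hat n_j(\hat n_j-1)\rangle=2\,\partial_U\mathcal E$. Since $\chi_L$ depends on $U$ only through $\xi$, equation (7) gives the exact identity

$$
\frac{\partial^2W}{\partial\lambda^2}\bigg|_{\lambda=0}=2\xi^2\,\frac{\partial\chi_L}{\partial\xi}.\tag{9}
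$$

We will see that (4) may be differentiated term by term. In the thermodynamic limit, therefore,

$$
\frac{\partial^2W}{\partial\lambda^2}\bigg|_{\lambda=0}=\tfrac12\,\xi_c^2\,\mathcal A\,(\xi_c-\xi)^{-5/4}\Big[1+O\big(\sqrt{\xi_c-\xi}\,\big)\Big].\tag{10}
$$

The background $\chi_0$ has dropped out, and the $(-4/5)$-th power of this response vanishes linearly at $\xi_c$. Both observables are of a kind accessible to quantum gas microscopes, which count atoms on single sites and can measure the tunnelling operator on single bonds [15].

**Renormalization-group equations.** From here on we use the low-energy field theory. The derivation rests on two assumptions.

1. Each half of the chain is described by the sine-Gordon model on a half-line [14,16], and $\hat a_1$ is proportional to the lowest boundary operator of unit charge, up to less relevant terms. The renormalization-group (RG) functions are smooth. The initial couplings depend smoothly on $\xi$ and cross the critical line transversally. This is the standard description of the transition.
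2. The open end binds neither an atom nor a hole at the critical point. This is supported by the agreement between the critical point found from the gap of open chains [5] and that found on rings [8].

We set the sound velocity to one and denote the distance from the end by $r$. The action is

$$
S=\int d\tau\int_0^\infty dr\left[\frac{(\nabla\phi)^2}{2\pi K}-\frac{y}{2\pi a^2}\cos2\phi\right],\qquad\phi(0,\tau)=\frac\delta2 .\tag{11}
$$

The excess density is $-\partial_r\phi/\pi$ and $a$ is a short-distance cutoff. Vertex operators are normalized so that in the Gaussian bulk $\langle e^{2i\phi(\mathbf R)}e^{-2i\phi(0)}\rangle=(a/R)^{2K}$. A shift of $\phi$ makes $y>0$, so the Mott state sits at $\phi=0$.

The boundary phase $\delta$ need not vanish, because the lattice model has no particle-hole symmetry. Assumption 2 means $|\delta|<\pi$.

*Bulk flow.* Averaged over directions, the operator product of two cosines is

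$$
\cos2\phi(\mathbf R)\cos2\phi(0)\simeq\tfrac12(a/R)^{2K}\big[1-R^2(\nabla\phi)^2\big].
$$

At $K=2$, integrating over the shell $a<R<ae^{dl}$ adds $(y^2dl/8\pi)\int(\nabla\phi)^2$ to $S$. The cosine has dimension $K$. With $x=K-2$ we recover the Kosterlitz equations [3] in the normalization

$$
\frac{dx}{dl}=-y^2,\qquad\frac{dy}{dl}=-xy .\tag{12}
$$

*Flow of the boundary phase.* A bulk interaction can drive a flow of the boundary condition [17]. Near the end of the chain, the method of images gives at $K=2$

$$
\cos2\phi(r)\simeq(a/2r)^2\big[\cos\delta-2r\sin\delta\;\partial_r\phi(0)\big].
$$

Removing the layer $a<r<ae^{dl}$ thus adds a constant and the term $(y\sin\delta\,dl/4\pi)\int d\tau\,\partial_r\phi(0)$ to $S$. On the other hand, changing $\delta$ by $d\delta$ changes the Gaussian action by $-(d\delta/2\pi K)\int d\tau\,\partial_r\phi(0)$. Equating the two terms gives

$$
\frac{d\delta}{dl}=-y\sin\delta .\tag{13}
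$$

*Dimension of the end operators.* Let $G_N$ be the amplitude for adding $N$ atoms at the end at time $0$ and removing them at time $\tau$. Between these times the boundary value of $\phi$ is shifted by $\pi N$. For a point $(r,\tau')$ we introduce

$$
\sigma+i\vartheta=\ln\frac{\tau'+ir-\tau}{\tau'+ir},\qquad0<\vartheta<\pi .
$$

Excluding half-discs of radius $a$ around the two insertions restricts $\sigma$ to $|\sigma|<l=\ln(\tau/a)$.

The harmonic function with the required boundary values is $\delta/2+N\vartheta$, and its Gaussian action is $N^2l/K$. In this background $\langle\cos2\phi\rangle=(a/2r)^2\cos(\delta+2N\vartheta)$. The measure transforms as $dr\,d\tau'/r^2=d\sigma\,d\vartheta/\sin^2\vartheta$. To first order in $y$, and up to a constant,

$$
\ln G_N=-\frac{N^2l}{K}+\frac{y}{8\pi}\int_{-l}^{l}d\sigma\int_0^\pi d\vartheta\,\frac{\cos(\delta+2N\vartheta)-\cos\delta}{\sin^2\vartheta}.\tag{14}
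$$

The part proportional to $\sin\delta$ is odd in $N$ and cancels in the product $G_NG_{-N}$. The rest follows from $\int_0^\pi d\vartheta\,\sin^2(N\vartheta)/\sin^2\vartheta=\pi|N|$. We obtain $G_NG_{-N}\propto e^{-4h_Nl}$ with

$$
h_N=\frac{N^2}{2K}+\frac{|N|}{4}\,y\cos\delta .\tag{15}
$$

Now set $w(l)=4J\tau\,G_+(\tau)G_-(\tau)$, so that (7) becomes $\chi=\int w\,dl$. The Callan-Symanzik equation reads $d\ln w/dl=1-4h_1+\dots$, with $h_1$ evaluated at the running couplings:

$$
\frac{d\ln w}{dl}=\frac x2-y\cos\delta+O(x^2+y^2).\tag{16}
$$

*Checks.* The open spin-1/2 Heisenberg chain is described by the same theory with $x=y=1/l$ and $\delta=\pi$. An operator of spin $\mathsf S$ corresponds to $N=2\mathsf S$. Equation (15) then gives

$$
h=\mathsf S^2-\frac{\mathsf S(\mathsf S+1)}{2l}.
$$

This is the result of Affleck and Qin [18], who derived it by non-Abelian bosonization and tested it against Bethe-ansatz spectra. Furthermore, linearizing (13) at $\delta=\pi$ assigns the dimension $1-1/l$ to $\partial_r\phi(0)$. This equals the value for $\mathsf S=1$, as SU(2) symmetry requires.

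Reference [19] argues, with quantum Monte Carlo support at moderate times, for a Heisenberg correction half as large, obtained by keeping the spins at a finite distance from the end. We do not adopt that value. Displacing the insertions by a few lattice spacings alters the integrand of (14) appreciably only near $\sigma=\pm l$, so it cannot change the coefficient of $l$.

The Heisenberg exponents themselves do not apply to our problem. The point $\delta=\pi$ is an unstable fixed point of (13). The Bose-Hubbard chain flows to $\delta=0$, where the second term of (15) has the opposite sign.

**Singularity at the critical point.** We now integrate the flow on the Mott side. We keep track of the higher-order terms in order to show that they do not affect the leading singularity. Operators that are irrelevant by a power of the scale only modify the initial conditions and the regular part of $\chi$.

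By the symmetry $y\to-y$, the full bulk flow has the form

$$
\frac{dx}{dl}=-y^2f(x,y^2),\qquad \frac{dy}{dl}=-y\,g(x,y^2),
$$

with $f=1+\dots$ and $g=x+\dots$. Hence $d(y^2)/dx=2g/f$ is a regular equation, and each solution $y^2(x)$ near the origin has a nondegenerate minimum. Call its value $s^2$. After a smooth redefinition $x\to x+O(x^2,y^2)$ we have

$$
y^2=x^2+s^2\quad\text{exactly},\qquad\frac{dx}{dl}=-y^2\,[1+O(y)].\tag{17}
$$

By assumption 1, $s^2$ is a smooth function of $t$ with a simple zero at $t=0$.

We follow the flow from a small fixed $x_0>0$ to $-x_0$, where the scale of the gap is reached. To leading order this takes the RG time $\int dx/y^2=\pi/s$. Comparison with (2) gives

$$
s=\frac{\pi\sqrt t}{b}\,[1+O(t)].
$$

The corrections to (13) multiply its right-hand side by $1+O(y)$, because the flow of $\delta$ is odd and periodic in $\delta$ and vanishes at $y=0$. Using $x$ as the independent variable,

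$$
\frac{d}{dx}\ln\Big|\tan\frac\delta2\Big|=\frac1y+O(1).
$$

Since $d\ln(x+y)/dx=1/y$, we find that $\tan(\delta/2)$ equals $x+y$ times a bounded factor. Thus $\delta=O(y)$, and replacing $\cos\delta$ by one in (16) makes an error of order $y^3$. Equation (16) becomes

$$
\frac{d\ln w}{dx}=-\frac{x}{2y^2}+\frac1y+Q(x,s),
$$

where $Q$ is bounded. Its solution is

$$
w=A\,\frac{x+y}{2\sqrt y}\,\big[1+\varepsilon(x,s)\big],\tag{18}
$$

where $A>0$ is defined by requiring $\varepsilon\to0$ as $x\to0^+$ at $s=0$.

To estimate $\varepsilon$, note that $Q$ is a smooth function of second order in $x$ and $y$, divided by $y^2$, plus the term generated by $1-\cos\delta$. At fixed $x$ we have $s\partial_sy=s^2/y$, and the equation for $\delta$ gives $s\partial_s\delta=O(s)$. It follows that $s\partial_sQ=O(s^2/y^2+s)$, whose integral over $x$ is $O(s)$. The initial conditions at $x_0$ are smooth in $s^2$. Therefore

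$$
s\,\partial_s\varepsilon=O(s),\qquad\varepsilon=O(|x|+s)=O(y).\tag{19}
$$

The susceptibility has three contributions.

- Short times, before the flow reaches $x_0$, give a smooth function of $t$.
- At $x=-x_0$ we have $x+y=s^2/(y-x)$, so $w=O(s^2)$. Beyond this scale $G_+G_-$ decays exponentially, and longer times contribute only $O(s^2)$. The strongly coupled end of the flow is therefore negligible.
- The interval in between gives

$$
\frac A2\int_{-x_0}^{x_0}\frac{x+y}{y^{5/2}}\,(1+\tilde\varepsilon)\,dx .\tag{20}
$$

Here $\tilde\varepsilon$ includes the factor $1+O(y)$ from (17) and again obeys (19).

First drop $\tilde\varepsilon$ in (20). The term odd in $x$ cancels, and

$$
\int_{-x_0}^{x_0}\frac{dx}{(x^2+s^2)^{3/4}}=\frac{\sqrt\pi\,\Gamma(1/4)}{\Gamma(3/4)}\,s^{-1/2}-\frac4{\sqrt{x_0}}+O(s^2).
$$

Next let $I(s)$ be the part of (20) proportional to $\tilde\varepsilon$. By (19),

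$$
|s\,\partial_sI|\le\text{const}\int_{-\infty}^{\infty}\big(s^2y^{-5/2}+s\,y^{-3/2}\big)\,dx=O(s^{1/2}).
$$

Integrating with respect to $s$ shows that $I(s)=I(0)+O(s^{1/2})$. Altogether,

$$
\chi=\frac{\sqrt\pi\,\Gamma(1/4)}{2\,\Gamma(3/4)}\,\frac{A}{\sqrt s}+\chi_0+O(s^{1/2}).\tag{21}
$$

Inserting the expression for $s$ gives (4) and (6). The remainder obeys the same bound after $s\partial_s$ is applied, which justifies (10).

At the critical point $x=y\simeq1/l$, and (18) gives $w\simeq A\,l^{-1/2}$. Equivalently,

$$
G_+(\tau)G_-(\tau)\propto\frac{1}{\tau\sqrt{\ln\tau}} .
$$

The marginal interaction suppresses the integrand, but not enough to make it integrable. A finite chain cuts the integral off at $\tau\sim L$, which gives the first formula in (5). In the superfluid, $y$ decays exponentially in $l$ and $K$ tends to a limit larger than two. Then $w\propto e^{(1-2/K)l}$, which gives the second formula.

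**Finite size, temperature and link strength.** In practice the flow is stopped at some scale $\ell$. A finite chain gives $\ell\simeq\ln L$, and a nonzero temperature gives $\ell\simeq\ln(J/k_BT)$.

A nonzero $\lambda$ also stops it. The dimensionless strength of the link at scale $l$ is $\lambda(e^lw)^{1/2}$. Near the critical point it reaches unity at $\ell\simeq2\ln(1/\lambda)$, and the link heals at longer scales [12].

In each case, times beyond the cutoff contribute $O(w(\ell))$, which is smaller than $\int^\ell w\,dl$ by a factor of order $1/\ell$. We can therefore treat all three together by setting

$$
\ell=\ln\min\big(L,\;J/k_BT,\;\lambda^{-2}\big).
$$

The solution of (12) is $x=s\cot sl$ and $y=s/\sin sl$, up to a shift of the origin of $l$. Inserting it into (18) and integrating, we obtain for large $\ell$ at fixed $t\ell^2$

$$
\frac{C(\lambda)}{\lambda}\simeq\chi_0+2A\sqrt\ell\;F\!\left(\frac{\pi^2t\,\ell^2}{b^2}\right),\tag{22}
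$$

with the universal function

$$
F(z)=\frac1{4z^{1/4}}\int_0^{\min(\sqrt z,\,\pi)}\frac{1+\cos u}{\sqrt{\sin u}}\,du\qquad(z>0).\tag{23}
$$

For $z<0$, one replaces the trigonometric functions by hyperbolic ones and $z$ by $|z|$, and integrates up to $\sqrt{|z|}$. The two branches join analytically:

$$
F(z)=1-\frac z{30}+\frac{z^2}{1440}+\dots
$$

For $z\ge\pi^2$, equation (22) reduces to the leading terms of (4). It has the form of finite-size scaling at an ordinary continuous transition with susceptibility exponent $1/4$, except that $\ell$ plays the role of the length.

These results also give an estimator of $\xi_c$ that requires no fit and no knowledge of $K$, $A$ or $b$. Consider the second difference

$$
D_L=\chi_{4L}-2\chi_{2L}+\chi_L .
$$

To leading order it is proportional to $dw/dl=w\,(x/2-y)$. This is negative in the Mott phase and at the critical point, where $x\le y$. In the superfluid $x/y=\cosh(|s|l)$, so $D_L$ changes sign when $\cosh(|s|\ln L)=2$. Its zero approaches the critical point from above:

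$$
\xi^*_L-\xi_c\simeq\left(\frac{\operatorname{arcosh}2}{\pi}\right)^2\frac{b^2}{\ln^2L}\approx0.176\,\frac{b^2}{\ln^2L}.\tag{24}
$$

For comparison, the correlation length reaches $L$ at a distance $b^2/\ln^2L$ below $\xi_c$.

## Discussion

We have found that the nearest-neighbor correlation function and on-site atom number fluctuations do have algebraic singularities at the BKT point of the Bose-Hubbard chain. They appear in the response to a single weak bond, and they sit exactly at the critical point, unlike the extrema of the uniform chain [11]. One derivative of the correlation function suffices.

The scaling dimension of a weak link [12], bulk-induced boundary flows [17] and logarithmic corrections at the end of a Heisenberg chain [18] are known ingredients. To our knowledge, the divergences (4) and (10), the ratio (6) and the scaling function (23) are new.

Equations (7)–(9) are exact lattice relations. The exponents are RG results under the two stated assumptions. They are not mathematical theorems about the lattice model, and we have not tested them numerically. Equation (7) involves only a single open chain, so a direct test with matrix product states should be possible.

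The approach does not remove the logarithmic finite-size effects of a BKT transition, and we do not offer a more precise value of $\xi_c$ than [8]. The correlation length is already about 400 sites at $\xi=0.266$ [11]. Data from accessible systems should therefore be compared with the crossover formula (22), keeping the background $\chi_0$, rather than with the pure power law.

The calculation applies to every integer filling for which assumption 2 holds. It also applies to the classical two-dimensional XY model cut along a line, where $\delta=0$ by symmetry. The response to a weak coupling across that line should then diverge as $(T-T_{\rm BKT})^{-1/4}$. At the transition, correlations along a free edge decay as $R^{-1/2}(\ln R)^{-1/4}$. Their effective exponent, $1/2+1/(4\ln R)$, lies above $1/2$, as does the value $0.54$ found in the simulations of Berche [20].

Finally, differentiating with respect to a weak coupling also sharpens the two-dimensional result of [9]. For two weakly coupled layers, the slope of the interlayer nearest-neighbor correlation function is given by (7) with an additional sum over in-plane distances. Bulk correlations decay as $R^{-1-\eta}$ up to the correlation length $t^{-\nu}$, so this slope diverges as $t^{-\nu(1-2\eta)}$. With $\nu\approx0.672$ and $\eta\approx0.038$ [21], the exponent is about $0.62$. This is ordinary dimensional-crossover scaling, but it means that in two dimensions, too, a first derivative can replace the second derivative needed in [9].
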